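\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\def\re{\operatorname{Re}}
\def\dom{\operatorname{Dom}}
\def\e{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\d{{\textnormal d}}
\def\ii{{\textnormal i}}
\def\calX{\mathcal X}
\def\calY{\mathcal Y}
\def\calP{\mathcal P}
\def\calQ{\mathcal Q}
\def\calF{\mathcal F}
\def\calB{\mathcal B}
\def\bfS{\boldsymbol S}
\def\bfT{\boldsymbol T}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Existence of dual representations]{On the existence of dual representations of Laplace transforms of Markov processes}
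\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplace transform; Markov process; dual representation; one-dimensional diffusion; spectral measure; Brownian excursion}
\subjclass[2020]{60J25, 60J35, 60J60, 34B24}

\begin{document}
\begin{abstract}
A dual representation equates the multipoint Laplace transforms of two Markov processes, with the times of each serving as the coefficients of the other. Kuznetsov and Wang derived such identities from the assumption that one unitary operator diagonalizes both semigroups. We remove the sign condition that kept the open KPZ example outside their main theorem, and we prove a converse: for a reversible process, the one- and two-point identities force the unitary operator to exist. We then show that a dual process can be found without any exact solvability. Every one-dimensional diffusion whose coefficients are smooth up to a regular endpoint has one, after an increasing change of the space variable. No change of variable is needed for Brownian motion killed at an arbitrary nondecreasing rate on the half-line, or at a completely monotone rate on the line.
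\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\mathbf e=\sqrt2\,\mathbb B^{\rm ex}$, where $\mathbb B^{\rm ex}$ is the normalized Brownian excursion, and let $Y$ be the squared radial part of a three-dimensional Cauchy process. Bryc and Wang \cite{BW18} proved an identity which in this scaling reads
\begin{equation}\label{eq:BW}
\e\Big[e^{-\sum\limits_{k=1}^n(t_k-t_{k-1})\mathbf e_{s_k}}\Big]
=\frac2{\sqrt\pi}\int_0^\infty\e\Big[e^{-\sum\limits_{k=0}^n(s_{k+1}-s_k)Y_{t_k}}\,\Big|\,Y_0=y\Big]\sqrt y\,\d y,
\end{equation}
for $0=s_0<\dots<s_{n+1}=1$ and $0=t_0<\dots<t_n$. The times on one side are the coefficients on the other. Identities of this kind are called dual representations of Laplace transforms. They were used to identify the fluctuations of open ASEP \cite{BW19} and the stationary measure of the open KPZ equation \cite{CK24,BKWW23}. The KPZ identity has recently been continued analytically to the shock region \cite{HW26}.

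The general theory is due to Kuznetsov and Wang \cite{KW24}. Suppose that, up to Doob transforms, the semigroups of two processes $X$ and $Y$ are $\calF^{-1}e^{-s\phi}\calF$ and $\calF e^{-t\psi}\calF^{-1}$, where $\calF$ is unitary and $\phi,\psi$ are continuous functions with nonnegative real parts. Their main result \cite[Theorem 2.1]{KW24} is that $\psi(X)$ and $\phi(Y)$ then satisfy a dual representation. In the KPZ example $\psi$ is unbounded below, and they treat it by a separate theorem, which requires a pair of Banach spaces adapted to the example \cite[Theorem 4.1]{KW24}. In all of their examples, and in all others that we know, $\calF$ is a classical transform with an explicit kernel. This leaves three questions.
\begin{itemize}
\item[(i)] Is the sign condition on $\psi$ needed?
\item[(ii)] Does every dual representation come from a unitary operator?
\item[(iii)] Given $X$, does a dual process $Y$ exist, or is this special to solvable models?
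\end{itemize}

The first two questions are treated in Section \ref{sec:general}. Theorem \ref{thm:direct} allows an arbitrary measurable $\psi$, and asks only that the expectation to which $\calF$ is applied converge absolutely in $L^2$. It contains \cite[Theorem 2.1]{KW24} and covers the KPZ example. Theorem \ref{thm:converse} is a converse. Let $X$ be reversible, let $\phi$ and $\psi$ be real and injective, and let $Y$ be any Markov process. If the dual representation holds for $n\le2$ and a single pair of positive boundary weights, then the unitary operator exists, and the representation holds for all $n$. Without reversibility this is false.

Our main results concern the third question. Theorem \ref{thm:all} states that \emph{every} diffusion generated, up to a Doob transform, by a Schr\"odinger operator with a regular endpoint has a dual process, with a smooth strictly increasing $\psi$. For these diffusions the hypothesis of \cite[Theorem 2.1]{KW24} can therefore always be met. For the ordinary Laplace transform, $\psi(x)=x$, we find two infinite-dimensional families. The first extends \eqref{eq:BW}. For every nondecreasing $V:[0,\infty)\to[0,\infty)$ there is a homogeneous Markov process $Y$ such that
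\begin{equation}\label{eq:BWV}
\e\Big[e^{-\sum\limits_{k=1}^n(t_k-t_{k-1})\mathbf e_{s_k}-\int_0^1V(\mathbf e_s)\d s}\Big]
=2\sqrt\pi\int\e\Big[e^{-\sum\limits_{k=0}^n(s_{k+1}-s_k)Y_{t_k}}\,\Big|\,Y_0=y\Big]\nu(\d y).
\end{equation}
Here $\nu$ is the Dirichlet spectral measure of $-\d^2/\d x^2+V$, and $Y$ is reversible with respect to $\nu$; see Section \ref{sec:monotone}. The second family, in Section \ref{sec:CM}, extends the KPZ identity from an exponential killing rate to any mixture of exponentials.

One might hope that every diffusion has a dual with a monotone $\psi$, or that $\psi(x)=x$ always works at a regular endpoint. Both statements are disproved in Section \ref{sec:none}. We do not have an explicit description of all $V$ for which $\psi(x)=x$ works, and our converse does not address complex $\phi$ and $\psi$.

\section{Dual representation of Laplace transforms: sufficiency and necessity}\label{sec:general}

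Let $X=\{X_s\}_{s\in\bfS}$ and $Y=\{Y_t\}_{t\in\bfT}$ be Markov processes, possibly killed, indexed by real intervals and taking values in Borel sets $\calX,\calY\subseteq\R$. Their transition kernels are $\calP_{s_1,s_2}$ and $\calQ_{t_1,t_2}$. Expectations are taken on the event of survival. Only finite-dimensional distributions will occur, so we assume no path regularity. We write $\Delta s_k=s_{k+1}-s_k$ and $\Delta t_k=t_{k+1}-t_k$. Inner products are linear in the first argument.

We first specify what it means for an unbounded operator to be given by a kernel. Let $B$ be a normal operator on $L^2(\nu)$. A nonnegative kernel $Q$ \emph{represents} $B$ if there is a strictly positive $\gamma_0\in L^2(\nu)$ such that every Borel function $\gamma$ with $|\gamma|\le\gamma_0$ lies in $\dom(B)$ and satisfies $B\gamma=Q\gamma$ a.e.

\begin{assumption}\label{ass}
There exist
\begin{itemize}
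\item[(i)] nonzero $\sigma$-finite measures $\mu,\nu$ and a unitary operator $\calF:L^2(\calX,\mu)\to L^2(\calY,\nu)$,
\item[(ii)] Borel functions $\psi:\calX\to\C$ and $\phi:\calY\to\C$, with $\re\phi\ge0$ $\nu$-a.e.,
\item[(iii)] Borel functions $h_s:\calX\to(0,\infty)$ and $j_t:\calY\to(0,\infty)$,
\end{itemize}
such that, for $s_1<s_2$ and $t_1<t_2$, the kernels
\begin{equation}\label{eq:PQ}
P_{s_1,s_2}f:=h_{s_1}\calP_{s_1,s_2}(f/h_{s_2}),\qquad
Q_{t_1,t_2}g:=j_{t_1}\calQ_{t_1,t_2}(g/j_{t_2})
\end{equation}
represent $A_{s_2-s_1}$ and $B_{t_2-t_1}$ respectively. Here $A_s:=\calF^{-1}e^{-s\phi}\calF$, and $B_t:=\calF e^{-t\psi}\calF^{-1}$ has its natural domain.
\end{assumption}

\begin{remark}
Assumption 2.1 of \cite{KW24} implies this one: take $\gamma_0=j_{t_2}g$ with $g$ positive, bounded and small enough, and argue likewise for $P_{s_1,s_2}$. The remaining condition on $\phi$ says that the $P_{s_1,s_2}$ are contractions of $L^2(\mu)$. This is automatic if $h_s=1$ and $\mu$ is excessive for $X$.
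\end{remark}

\begin{lemma}\label{lem:rep}
Let $Q$ represent a normal operator $B$ on $L^2(\nu)$.
\begin{itemize}
\item[(i)] If $\gamma\in\dom(B)$, then $Q|\gamma|<\infty$ and $Q\gamma=B\gamma$ a.e.
\item[(ii)] If $|\xi|\le\eta$ and $\eta\in\dom(B)$, then $\xi\in\dom(B)$ and $|B^*\xi|\le B^*\eta$. Moreover,
\begin{equation}\label{eq:adj}
\int\bar\xi\,Q\gamma\,\d\nu=\int\overline{B^*\xi}\,\gamma\,\d\nu
\end{equation}
for Borel $\gamma$, provided that $\xi,\gamma\ge0$ or $\int|\xi|\,Q|\gamma|\,\d\nu<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions bounded by a multiple of $\gamma_0$ form a dense subspace $\mathcal I$, and $\dom(B)=\dom(B^*)$. Let $0\le\eta\in\dom(B)$. Then $\int\eta\,Q\gamma\,\d\nu=\langle\gamma,B^*\eta\rangle$ for $0\le\gamma\in\mathcal I$. Hence $B^*\eta\ge0$, and by monotone convergence \eqref{eq:adj} holds for $\xi=\eta$ and all $\gamma\ge0$.

If $|\xi|\le\eta$, it follows that $\gamma\mapsto\int\bar\xi\,Q\gamma\,\d\nu$ is a functional of norm at most one on $L^1((B^*\eta)\nu)$, a space which contains $L^2(\nu)$. So it equals $\gamma\mapsto\int\overline{\xi'}\gamma\,\d\nu$ for some $\xi'$ with $|\xi'|\le B^*\eta$.

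When $\eta=\gamma_0$, testing on $\mathcal I$ shows that $\xi'=B^*\xi$. Thus $\int\bar\xi\,Q\gamma\,\d\nu=\langle B\gamma,\xi\rangle$ for all $\gamma\in\dom(B)$ and $|\xi|\le\gamma_0$, which gives (i). For general $\eta$, part (i) gives $\langle B\gamma,\xi\rangle=\langle\gamma,\xi'\rangle$ on $\dom(B)$, so $\xi\in\dom(B^*)$ and $B^*\xi=\xi'$. In particular $|\xi|\in\dom(B)$, and the choice $\eta=|\xi|$ proves \eqref{eq:adj}.
\end{proof}

Here is our extension of \cite[Theorem 2.1]{KW24}.

\begin{theorem}\label{thm:direct}
Suppose that Assumption \ref{ass} holds. Let $s_0<\dots<s_n$ lie in $\bfS$ and $t_0<\dots<t_n$ in $\bfT$. Let $h_{s_n}f\in L^2(\mu)$ and $j_{t_n}g=\calF(h_{s_n}f)$, and put
\begin{align*}
\mathsf F(x)&:=\e\Big[e^{-\sum\limits_{k=0}^{n-1}\Delta t_k\psi(X_{s_k})}f(X_{s_n})\,\Big|\,X_{s_0}=x\Big],\\
\mathsf G(y)&:=\e\Big[e^{-\sum\limits_{k=0}^{n-1}\Delta s_k\phi(Y_{t_{k+1}})}g(Y_{t_n})\,\Big|\,Y_{t_0}=y\Big].
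\end{align*}
Let $\mathsf F^\sharp$ be defined like $\mathsf F$, with the integrand replaced by its modulus. The expectation $\mathsf G$ converges absolutely $\nu$-a.e. If $h_{s_0}\mathsf F^\sharp\in L^2(\mu)$, which is always the case when $\re\psi\ge0$, then
\begin{equation}\label{eq:main}
j_{t_0}\mathsf G=\calF(h_{s_0}\mathsf F).
\end{equation}
\end{theorem}

\begin{proof}
Put $F_n=h_{s_n}f$, $G_n=j_{t_n}g$ and
\[
F_k=e^{-\Delta t_k\psi}P_{s_k,s_{k+1}}F_{k+1},\qquad
G_k=Q_{t_k,t_{k+1}}\big(e^{-\Delta s_k\phi}G_{k+1}\big).
\]
Define $F_k^\sharp,G_k^\sharp$ by the same recursions with all functions replaced by their moduli, and set $F_k$ or $G_k$ to zero where its majorant is infinite. By the Markov property $F_0^\sharp=h_{s_0}\mathsf F^\sharp$, and $F_0=h_{s_0}\mathsf F$, $G_0=j_{t_0}\mathsf G$ where the majorants are finite. If $\re\psi\ge0$, each step of the first recursion is a contraction, so $F_0^\sharp\in L^2(\mu)$.

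In \cite{KW24} the operator $\calF$ is carried through these recursions. We cannot do that, because the intermediate $F_k$ need not lie in $L^2(\mu)$. Instead we move a test function in the opposite direction.

Let $|\eta_0|\le\eta$ with $\eta\in\dom(B_{t_n-t_0})$. By the functional calculus, $\eta^{(k)}:=B^*_{t_k-t_0}\eta$ is well defined and lies in $\dom(B_{t_n-t_k})$. Lemma \ref{lem:rep}(ii) and $\re\phi\ge0$ show inductively that
\[
\eta_{k+1}:=e^{-\Delta s_k\bar\phi}B^*_{\Delta t_k}\eta_k
\]
is well defined and that $|\eta_k|\le\eta^{(k)}$ for all $k$. The nonnegative case of \eqref{eq:adj} gives
\begin{equation}\label{eq:Gsharp}
\int\eta^{(k)}G_k^\sharp\,\d\nu\le\int\eta^{(k+1)}G^\sharp_{k+1}\,\d\nu\le\dots\le\|\eta^{(n)}\|\,\|G_n\|<\infty.
\end{equation}
So \eqref{eq:adj} applies at each step, and $\int\bar\eta_0G_0\,\d\nu=\langle G_n,\eta_n\rangle$.

The functions $\xi_k=\calF^{-1}\eta_k$ satisfy $e^{-\Delta t_k\bar\psi}\xi_k\in L^2(\mu)$ and $\xi_{k+1}=A^*_{\Delta s_k}(e^{-\Delta t_k\bar\psi}\xi_k)$. Lemma \ref{lem:rep}(ii), now applied to $P_{s_k,s_{k+1}}$, gives
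\begin{equation}\label{eq:Fsharp}
\int|\xi_{k+1}|F^\sharp_{k+1}\,\d\mu\le\int\big(A^*_{\Delta s_k}|e^{-\Delta t_k\bar\psi}\xi_k|\big)F^\sharp_{k+1}\,\d\mu=\int|\xi_k|F_k^\sharp\,\d\mu .
\end{equation}
If the last integral is finite for $k=0$, then \eqref{eq:adj} again applies at each step, and $\int\bar\xi_0F_0\,\d\mu=\langle F_n,\xi_n\rangle$. Since $\calF$ is unitary, we have proved that
\begin{equation}\label{eq:weak}
\int\bar\xi_0F_0\,\d\mu=\int\bar\eta_0G_0\,\d\nu\qquad\text{whenever}\quad\int|\xi_0|F_0^\sharp\,\d\mu<\infty .
\end{equation}

As $Q_{t_0,t_n}$ represents $B_{t_n-t_0}$, we may choose $\eta$ strictly positive. Then \eqref{eq:Gsharp} gives $G_0^\sharp<\infty$ a.e. If $F_0^\sharp\in L^2(\mu)$, then \eqref{eq:weak} gives $\int\bar\eta_0(\calF F_0-G_0)\,\d\nu=0$ for all $|\eta_0|\le\eta$, and \eqref{eq:main} follows.
\end{proof}

When the processes start from positive measures, the hypothesis on $\mathsf F^\sharp$ is not needed either.

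\begin{corollary}\label{cor:scalar}
In the setting of Theorem \ref{thm:direct}, with no assumption on $\mathsf F^\sharp$, let $\psi$ be real. Let $a\in L^2(\mu)$ satisfy $a\ge0$, $\calF a\ge0$ and $e^{-(t_n-t_0)\psi}a\in L^2(\mu)$. Then
\[
\int_\calX\mathsf F\,h_{s_0}a\,\d\mu=\int_\calY\mathsf G\,j_{t_0}\calF a\,\d\nu,
\]
and both sides converge absolutely.
\end{corollary}

\begin{proof}
Take $\eta_0=\eta=\calF a$ above. All $\xi_k$ are then nonnegative, so equality holds in \eqref{eq:Fsharp}. Thus $\int aF_0^\sharp\,\d\mu=\int\xi_n|F_n|\,\d\mu<\infty$, and \eqref{eq:weak} applies.
\end{proof}

We turn to the converse. Call $X$ \emph{reversible} if there are $\mu$ and $h_s$ as in Assumption \ref{ass}, and a self-adjoint operator $H\ge0$ on $L^2(\mu)$, such that the kernel $P_{s_1,s_2}$ in \eqref{eq:PQ} represents $e^{-(s_2-s_1)H}$. Assumption \ref{ass} with real $\phi$ implies this. Given functions $a,b$ on $\calX$, and measures $\kappa_t$ and functions $g_t$ on $\calY$, consider the dual representation
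\begin{multline}\label{eq:scalar}
\int_\calX\e\Big[e^{-\sum\limits_{k=0}^{n-1}\Delta t_k\psi(X_{s_k})}\frac{b(X_{s_n})}{h_{s_n}(X_{s_n})}\,\Big|\,X_{s_0}=x\Big]h_{s_0}(x)a(x)\,\mu(\d x)\\
=\int_\calY\e\Big[e^{-\sum\limits_{k=0}^{n-1}\Delta s_k\phi(Y_{t_{k+1}})}g_{t_n}(Y_{t_n})\,\Big|\,Y_{t_0}=y\Big]\kappa_{t_0}(\d y).
\end{multline}
In the next theorem $Y$ is not assumed to be homogeneous or reversible, and no Hilbert space is attached to it.

\begin{theorem}\label{thm:converse}
Let $X$ be reversible, let $\bfT$ be open, and let $\phi,\psi$ be real injective Borel functions. Fix strictly positive $a,b\in L^2(\mu)$ such that $e^{-t\psi}a$ and $e^{-t\psi}e^{-sH}b$ lie in $L^2(\mu)$ for all $s,t>0$. The following are equivalent.
\begin{itemize}
\item[(i)] There are measures $\kappa_t$ and Borel functions $g_t:\calY\to(0,\infty)$, $t\in\bfT$, such that \eqref{eq:scalar} holds for $n=1,2$ and all increasing sequences in $\bfS$ and $\bfT$.
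\item[(ii)] The same statement holds with all $n\ge1$.
\item[(iii)] Assumption \ref{ass} holds with the given $\mu,h_s,\phi,\psi$, for some $\nu$, $j_t$ and $\calF$ such that $\calF a\ge0$ and $\calF b>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{cor:scalar} shows that (iii) implies (ii), with $g_t=\calF b/j_t$ and $\kappa_t=(j_t\calF a)\nu$. It remains to deduce (iii) from (i). An injective Borel map is a Borel isomorphism onto its image. We may therefore replace $Y$ by $\phi(Y)$ and assume that $\phi(y)=y$. We use repeatedly that a complex measure on $\R$ is determined by its two-sided Laplace transform on any open interval of absolute convergence.

\emph{Step 1: two total families.} Let $p>0$ and $e^{-r\psi}p\in L^2(\mu)$ for $0<r<\epsilon$. These functions are total in $L^2(\mu)$. Indeed, if $v$ is orthogonal to all of them, then the image of $\bar vp\,\mu$ under $\psi$ has zero Laplace transform, and the injectivity of $\psi$ gives $v=0$.

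This applies to $p=a$, and also to $p=e^{-sH}b$. To see that the latter function is strictly positive, suppose that it vanishes on a set $D$ with $0<\mu(D)<\infty$. Then $\langle b,e^{-sH}\one_D\rangle=0$, so the nonnegative function $e^{-sH}\one_D$ is zero. This is impossible because $e^{-sH}$ is injective.

\emph{Step 2: construction of $\calF$.} Let $E$ be the spectral resolution of $H$. Set $\nu=\langle E(\cdot)b,b\rangle$ and $j_t=1/g_t$, and define $Q_{t_1,t_2}$ by \eqref{eq:PQ}. Fix $t_1<t_2$, and fix $s>0$ smaller than the length of $\bfS$. For small $r>0$ put
\[
a_r=e^{-r\psi}a,\quad v=e^{-(t_2-t_1)\psi}e^{-sH}b,\quad
\rho=Q_{t_1,t_2}e^{-s\phi},\quad \pi_r=g_{t_1}\cdot(\kappa_{t_1-r}\calQ_{t_1-r,t_1}).
\]
The cases $n=1,2$ of \eqref{eq:scalar} say that for all small $\sigma>0$,
\[
\langle e^{-\sigma H}b,a_r\rangle=\int e^{-\sigma y}\pi_r(\d y),\qquad
\langle e^{-\sigma H}v,a_r\rangle=\int e^{-\sigma y}\rho(y)\pi_r(\d y).
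\]
Hence
\begin{equation}\label{eq:measures}
\langle E(\cdot)b,a_r\rangle=\pi_r,\qquad\langle E(\cdot)v,a_r\rangle=\rho\,\pi_r .
\end{equation}
Let $D_N=\{y\in\calY:\rho(y)\le N\}$ and $D=\bigcup_ND_N$. Each $\pi_r$ is carried by $D$. Since the $a_r$ are total, \eqref{eq:measures} gives
\[
E(\R\setminus D)b=E(\R\setminus D)v=0,\qquad E(D_N)v=(\rho\one_{D_N})(H)b .
\]
So $\nu$ is carried by $\calY\cap[0,\infty)$. Letting $N\to\infty$, we get $\rho\in L^2(\nu)$ and $v=\rho(H)b$.

As $t_2$ varies, the vectors $v$ form a total family. Therefore $b$ is cyclic for $H$, and $\calF:\gamma(H)b\mapsto\gamma$ is unitary from $L^2(\mu)$ onto $L^2(\nu)$. Clearly $A_s=e^{-sH}$ and $\calF b=1$. By \eqref{eq:measures} we have $\calF a_r\ge0$, and $r\to0$ gives $\calF a\ge0$.

\emph{Step 3: the kernel of $Y$.} Write $Q=Q_{t_1,t_2}$ and $B=B_{t_2-t_1}$. The identity $v=\rho(H)b$ says that $Be^{-s\phi}=Qe^{-s\phi}$ for all small $s>0$. Since $B$ is self-adjoint, every $\eta\in\dom(B)$ satisfies
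\[
\int e^{-sz}\,\overline{B\eta(z)}\,\nu(\d z)=\iint e^{-sz}\,\overline{\eta(y)}\,Q(y,\d z)\,\nu(\d y),
\]
and both sides converge absolutely. The two measures in $z$ therefore coincide. Now fix $s$ and let $|\gamma|\le e^{-s\phi}$. Then $Q\gamma\in L^2(\nu)$ and $\langle\gamma,B\eta\rangle=\langle Q\gamma,\eta\rangle$ for all $\eta\in\dom(B)$. Hence $\gamma\in\dom(B)$ and $B\gamma=Q\gamma$, so $Q$ represents $B$.
\end{proof}

The proof shows that $H$ must have simple spectrum, and that the transition kernels of $\phi(Y)$ are determined by $X$, $\psi$ and $b$, up to null sets and a Doob transform.

\begin{remark}
Reversibility does not follow from \eqref{eq:scalar}. Let
\[
U_0=\frac13\begin{pmatrix}1&2&2\\2&1&-2\\2&-2&1\end{pmatrix}=U_0^{-1},\qquad\Psi=\operatorname{diag}(0,4,5).
\]
The vector $U_0\one$ is positive, and so are the off-diagonal entries of $-U_0\Psi U_0$. Let $M$ be a small real perturbation of this matrix with $M_{12}M_{23}M_{31}\ne M_{13}M_{32}M_{21}$. Then $M=-U^{-1}\Phi U$, with $\Phi$ real, diagonal and close to $\Psi$, and $U$ real and close to $U_0$. So $M'=-U\Psi U^{-1}$ also has positive off-diagonal entries.

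After adding a large constant to $\Phi$ and $\Psi$, the matrices $M$ and $M'$ generate killed chains on three states. They satisfy \eqref{eq:scalar} for all $n$, with $\phi,\psi$ the diagonals of $\Phi,\Psi$, counting measure $\mu$, $h_s=a=b=1$, $g_t=U\one$ and $\kappa_t=\one^\top U^{-1}$. But $M$ violates Kolmogorov's cycle criterion, which is unaffected by Doob transforms. Hence Assumption \ref{ass} fails for this $\phi$.
\end{remark}

\section{Existence of dual processes for diffusions}\label{sec:existence}

For a diffusion the spectral theorem supplies $\calF$ and $\phi$. The real content of Assumption \ref{ass} is then that $\calF e^{-t\psi}\calF^{-1}$ preserves positivity. We prove this using only the differential equation satisfied by a product of two eigenfunctions. Related positivity questions for orthogonal bases are known as the Markov sequence problem; see \cite{BH08}.

\subsection{Spectral representation}\label{sec:spectral}

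Let $0<L\le\infty$, and let $V$ be real and integrable on compact subsets of $[0,L)$. This is what it means for $0$ to be a \emph{regular endpoint}. Let $H\ge0$ be a self-adjoint realization of $-\d^2/\d x^2+V$ in $L^2((0,L),\d x)$ with separated boundary conditions. The condition at $0$ is either
\[
\text{(D)}\quad f(0)=0,\qquad\text{or}\qquad\text{(R)}\quad f'(0)=\beta f(0),\ \ \beta\in\R .
\]
Let $X$ be any Markov process with $\calP_{s_1,s_2}f=h_{s_1}^{-1}e^{-(s_2-s_1)H}(h_{s_2}f)$.

This includes every diffusion with generator $\sigma^2f''+\alpha f'-\kappa f$ that is absorbed, instantaneously reflected or elastically reflected at its accessible endpoints, provided that $\sigma>0$ is $C^2$, $\alpha$ is $C^1$ and $\kappa\ge0$ is locally integrable, up to and including the left endpoint. Indeed, the change of variable $x\mapsto\int_0^x\d r/\sigma(r)$ brings the generator to the form $f''+2(h'/h)f'-\kappa f$, and we take $V=\kappa+h''/h$.

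For $y\ge0$ let $u_y$ solve $-u''+Vu=yu$, with $(u(0),u'(0))=(0,1)$ in case (D) and $(1,\beta)$ in case (R). By the Weyl--Titchmarsh theorem \cite[Chapter 9]{Teschl}, there is a measure $\nu$, whose support is the spectrum of $H$, such that
\begin{equation}\label{eq:F}
\calF f(y)=\int f(x)u_y(x)\,\d x,\qquad\calF^{-1}g(x)=\int g(y)u_y(x)\,\nu(\d y)
\end{equation}
extend from compactly supported functions to mutually inverse unitary maps between $L^2(\d x)$ and $L^2(\nu)$, and $\calF H\calF^{-1}$ is multiplication by $y$. From now on $\phi(y)=y$.

Variation of constants and Gronwall's inequality give the following bounds, uniformly in $y\ge0$ and in $x$ in a compact subset of $[0,L)$:
\begin{equation}\label{eq:bounds}
\begin{aligned}
&\text{(D)}\quad|u_y(x)|\le C\min\{x,(1+y)^{-1/2}\},&&|u_y'(x)|\le C,\\
&\text{(R)}\quad|u_y(x)|\le C,&&|u_y'(x)|\le C(1+y)^{1/2}.
\end{aligned}
\end{equation}
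We record three consequences.

First, $\nu([0,y])$ is $O(y^{3/2})$ in case (D) and $O(y^{1/2})$ in case (R). Indeed, for small $\delta$, large $y$ and $z\le y$, we have $u_z(x)\ge x/2$, respectively $u_z(x)\ge1/2$, on $[0,\delta y^{-1/2}]$. Now apply Parseval's identity to the indicator of this interval.

Second, let $\chi$ be continuous on $[0,L)$ with $\chi u_y\in L^2$. Suppose that, as $z\to\infty$, $\calF(\chi u_y)(z)$ is $O(z^{-2})$ in case (D), or $O(z^{-1})$ in case (R). Then it is $\nu$-integrable, so the inversion formula holds at every $x$. Setting $x=0$ in case (R), and dividing by $x$ and letting $x\to0$ in case (D), we find
\begin{equation}\label{eq:mass}
\int\calF(\chi u_y)\,\d\nu=\chi(0).
\end{equation}

Third, let $f_\epsilon=2\epsilon^{-2}\one_{(0,\epsilon)}$ in case (D) and $f_\epsilon=\epsilon^{-1}\one_{(0,\epsilon)}$ in case (R). Then $\calF f_\epsilon\to1$ pointwise and boundedly. So for $s>0$ the function $\calF^{-1}e^{-s\phi}=\lim_{\epsilon\to0} e^{-sH}f_\epsilon$ is nonnegative and has a positive transform. This supplies boundary weights for Corollary \ref{cor:scalar}.

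Next, fix $y,z\ge0$ and write
\[
u=u_y,\quad v=u_z,\quad w=uv,\quad W=u'v-uv',\quad S=2u'v'-(y+z)w .
\]
Direct differentiation gives
\begin{equation}\label{eq:system}
W'=(z-y)w,\qquad w''=S+2Vw,\qquad S'=(y-z)W+2(V-y-z)w' .
\end{equation}
The integrated forms of these classical relations are known in quantum mechanics as hypervirial identities \cite{Hirschfelder}. We need the following one.

\begin{lemma}\label{lem:identity}
For every smooth $\zeta$ with compact support in $[0,L)$,
\begin{equation}\label{eq:identity}
\int\big[\zeta''''+2(y+z)\zeta''+(y-z)^2\zeta\big]w\,\d x=\mathsf b(\zeta)+2\int V(\zeta''w-\zeta'w')\,\d x .
\end{equation}
Here $\mathsf b(\zeta)=-2\zeta'(0)$ in case \textup{(D)}, and $\mathsf b(\zeta)=-(y+z+2\beta^2)\zeta'(0)+2\beta\zeta''(0)-\zeta'''(0)$ in case \textup{(R)}.
\end{lemma}

\begin{proof}
Since $W(0)=0$, the relations \eqref{eq:system} give
\begin{align*}
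(y-z)^2\int\zeta w&=(y-z)\int\zeta'W=\int\zeta'\big[S+2(y+z)w\big]'-2\int V\zeta'w'\\
&=-\zeta'(0)\big[S+2(y+z)w\big](0)-\int\zeta''\big[w''-2Vw+2(y+z)w\big]-2\int V\zeta'w'.
\end{align*}
Now use $\int\zeta''w''=-\zeta''(0)w'(0)+\zeta'''(0)w(0)+\int\zeta''''w$ and insert the initial values.
\end{proof}

\subsection{Diffusions with a regular endpoint}

The next theorem needs no hypothesis beyond the setting of Section \ref{sec:spectral}. In particular, the spectrum of $H$ may be of any type.

\begin{theorem}\label{thm:all}
There is a smooth strictly increasing function $\psi:[0,L)\to[0,1)$ such that
\[
k(y,z):=\int_0^L(1-\psi(x))\,u_y(x)u_z(x)\,\d x
\]
is positive for all $y,z\ge0$, and $\int k(y,z)\,\nu(\d z)=1$. Let $Y$ be the process on $[0,\infty)$ that jumps at rate one according to the kernel $k(y,z)\nu(\d z)$. Then $X$ and $Y$ satisfy Assumption \ref{ass}, and also Assumption 2.1 of \cite{KW24}, with $\phi(y)=y$ and $j_t=1$.
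\end{theorem}

\begin{proof}
Put $N=1$ in case (D) and $N=1+y+z$ in case (R). For $\lambda>0$ put
\begin{equation}\label{eq:D}
D_\lambda=D_\lambda(y,z):=\lambda^4+2\lambda^2(y+z)+(y-z)^2>0 .
\end{equation}
All constants below are independent of $y$ and $z$. We rewrite \eqref{eq:identity} as
\begin{equation}\label{eq:rewritten}
D_\lambda\int\zeta w=\mathsf b(\zeta)+2\int V(\zeta''w-\zeta'w')+\int(\lambda^4\zeta-\zeta'''')w+2(y+z)\int(\lambda^2\zeta-\zeta'')w .
\end{equation}

\emph{Step 1: an upper bound for every $\zeta$.} Let $0<\rho<L$. By \eqref{eq:bounds}, $|w|+|w'|+|W|\le C_\rho\sqrt N$ on $[0,\rho]$. We claim that every $C^1$ function $\eta$ vanishing beyond $\rho$ satisfies
\begin{equation}\label{eq:osc}
(y+z)\Big|\int\eta w\Big|\le C_\rho N\|\eta\|_{C^1}.
\end{equation}
In case (R) this holds because $|w|\le C_\rho$. In case (D) we may assume that $y\ge z$. If $y\le2z$, then $(y+z)|w|\le C_\rho$ by \eqref{eq:bounds}. If $y>2z$, we use $(y-z)\int\eta w=\int\eta'W$ and $y+z\le3(y-z)$. This proves \eqref{eq:osc}. It now follows from \eqref{eq:rewritten} that
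\begin{equation}\label{eq:upper}
\Big|\int\zeta w\Big|\le C(\zeta,\lambda)\frac N{D_\lambda}
\end{equation}
for every smooth $\zeta$ with compact support in $[0,L)$.

\emph{Step 2: a matching lower bound for one $\zeta$.} Fix $\rho$ and a smooth nonincreasing function $\theta$ that equals $1$ on $[0,\rho/2]$ and vanishes beyond $\rho$. Take $\zeta_0=\theta e^{-\lambda x}$ in \eqref{eq:rewritten}. In this step the constants are also independent of $\lambda\ge1$.

The functions $\lambda^4\zeta_0-\zeta_0''''$ and $\lambda^2\zeta_0-\zeta_0''$ vanish on $[0,\rho/2]$, so their $C^1$ norms are at most $C\lambda^5e^{-\lambda\rho/2}\le C$. Hence the last two terms of \eqref{eq:rewritten} are at most $CN$ in modulus. The term containing $V$ is at most
\[
C\int_0^\rho|V|\,e^{-\lambda x}\big(\lambda^2|w|+\lambda|w'|\big)\,\d x
\]
in modulus. In case (D) we have $|w|\le Cx^2$ and $|w'|\le Cx$, so this is at most $C$, whereas $\mathsf b(\zeta_0)=2\lambda$. In case (R) it is at most $C(\lambda^2+\lambda\sqrt N)\le C(\lambda^2+N)$, whereas
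\[
\mathsf b(\zeta_0)=\lambda\big(y+z+\beta^2+(\lambda+\beta)^2\big)\ge\lambda(\lambda^2+N)/4 .
\]
In both cases the boundary term dominates as $\lambda\to\infty$, uniformly in $y,z$. We fix $\lambda$ so large that
\begin{equation}\label{eq:lower}
\int\zeta_0w\ge\frac N{D_\lambda}\qquad\text{for all }y,z\ge0 .
\end{equation}

\emph{Step 3: construction of $\psi$.} Choose smooth nonincreasing functions $\zeta_m$, $m\ge1$, with compact supports in $[0,L)$, such that at each point of $(0,L)$ some $\zeta_m'$ is negative. Choose $\epsilon_m>0$ with $\epsilon_m(C(\zeta_m,\lambda)+\|\zeta_m\|_{C^m})\le2^{-m-1}$. Then $\chi=\zeta_0+\sum_{m\ge1}\epsilon_m\zeta_m$ is smooth, positive and strictly decreasing.

Taking $y=z$ in \eqref{eq:upper} shows that $\int\chi u_y^2<\infty$. Hence $\chi u_y\in L^2$ and $\chi w\in L^1$. By \eqref{eq:upper} and \eqref{eq:lower},
\[
\frac N{2D_\lambda}\le\int\chi w\le\frac{CN}{D_\lambda}.
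\]
Set $\psi=1-\chi/\chi(0)$. The lower bound gives $k>0$. Since $k(y,\cdot)=\calF((1-\psi)u_y)$, the upper bound and \eqref{eq:mass} give $\int k(y,z)\nu(\d z)=1$.

Finally, Parseval's identity gives, for $\gamma\in L^2(\nu)$,
\[
K\gamma(y):=\int k(y,z)\gamma(z)\,\nu(\d z)=\int(1-\psi)u_y\,\calF^{-1}\gamma\,\d x .
\]
Thus $K=\calF(1-\psi)\calF^{-1}$, and the semigroup of $Y$ is $e^{t(K-I)}=\calF e^{-t\psi}\calF^{-1}$.
\end{proof}

\subsection{Brownian excursion in a monotone potential}\label{sec:monotone}

We now ask for the ordinary Laplace transform, so that $\psi(x)=x$. The candidate for the dual kernel is
\begin{equation}\label{eq:q}
q_t(y,z):=\int e^{-tx}u_y(x)u_z(x)\,\d x,\qquad t>0 .
\end{equation}
The following lemma uses only that $\calF$ is unitary and given by \eqref{eq:F}, so we can also apply it on the whole line in Section \ref{sec:CM}.

\begin{lemma}\label{lem:q}
Let $\nu$ be carried by $\calY$. Suppose that $e^{-tx}u_y\in L^2$ and $q_t(y,z)\ge0$ for all $t>0$ and $y,z\in\calY$. Then the kernels $Q_t(y,\d z)=q_t(y,z)\nu(\d z)$ satisfy $Q_tQ_r=Q_{t+r}$ on $\calY$, and $Q_t$ represents $B_t=\calF e^{-tx}\calF^{-1}$.
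\end{lemma}

\begin{proof}
We have $q_t(y,\cdot)=\calF(e^{-tx}u_y)$. Parseval's identity gives the semigroup property, and also $Q_t\gamma(y)=\int e^{-tx}u_y\calF^{-1}\gamma\,\d x$ for $\gamma\in L^2(\nu)$. So $Q_t\gamma=B_t\gamma$ on $\dom(B_t)$. Choose a strictly positive $\gamma_0\in L^2(\nu)$ with $\int\gamma_0(y)\|e^{-tx}u_y\|\,\nu(\d y)\le1$. If $|\gamma|\le\gamma_0$ and $f\in L^2$ has compact support, then
\[
\Big|\int e^{-tx}(\calF^{-1}\gamma)\bar f\,\d x\Big|=\big|\langle\gamma,\calF(e^{-tx}f)\rangle\big|\le\|f\| .
\]
Hence $\gamma\in\dom(B_t)$.
\end{proof}

Let $L=\infty$, assume (D), and let $V:[0,\infty)\to[0,\infty)$ be nondecreasing. We may take $V$ right-continuous. With $h_s=1$, the process $X$ is $\sqrt2$ times a Brownian motion, killed at $0$ and at rate $V(X)$. Let $\calY$ be the spectrum of $H$, and define the nonnegative symmetric form
\[
\calB_t(u,v):=t^2\int_0^\infty e^{-tx}(2u'-tu)(2v'-tv)\,\d x+2t\int_{(0,\infty)}e^{-tx}uv\,\d V .
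\]

\begin{theorem}\label{thm:monotone}
For $t>0$ and distinct $y,z\in\calY$,
\begin{equation}\label{eq:square}
q_t(y,z)=\frac{\calB_t(u_y-u_z,\,u_y-u_z)}{2(y-z)^2}>0 .
\end{equation}
The kernels $q_t(y,z)\nu(\d z)$ are the transition probabilities of a conservative homogeneous Markov process $Y$ on $\calY$, reversible with respect to $\nu$. The processes $X$ and $Y$ satisfy Assumption \ref{ass} with $\phi(y)=y$, $\psi(x)=x$ and $j_t=1$.
\end{theorem}

\begin{proof}
Put $R=2u'v'+(y+z-2V)w$. By \eqref{eq:system},
\begin{equation}\label{eq:R}
R=4u'v'-w'',\qquad \d R=(y-z)W\,\d x-2w\,\d V,\qquad R(0)=2 .
\end{equation}
We first check that for $y\in\calY$ and $t>0$,
\begin{equation}\label{eq:energy}
\int_0^\infty e^{-tx}\big(u_y'^2+(1+V)u_y^2\big)\,\d x<\infty .
\end{equation}
The essential spectrum of $H$ lies in $[V(\infty),\infty)$. So if $y<V(\infty)$, then $u_y$ is an eigenfunction and belongs to the form domain. If $y\ge V(\infty)$, then $V$ is bounded, and \eqref{eq:R} with $z=y$ gives $u_y'^2+(y-V)u_y^2\le1$. Hence $|u_y'|\le1$ and $|u_y|\le x$. In both cases \eqref{eq:energy} holds.

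Integrating by parts on $[0,\rho]$ and using \eqref{eq:system} and \eqref{eq:R}, we obtain
\begin{align*}
(y-z)^2\int_0^\rho e^{-tx}w\,\d x&\simeq-t(y-z)\int_0^\rho e^{-tx}W\,\d x\\
&\simeq2t-t^2\int_0^\rho e^{-tx}R\,\d x-2t\int_{(0,\rho]}e^{-tx}w\,\d V,\\
\int_0^\rho e^{-tx}R\,\d x&\simeq\int_0^\rho e^{-tx}(4u'v'-t^2w)\,\d x\simeq\int_0^\rho e^{-tx}(2u'-tu)(2v'-tv)\,\d x .
\end{align*}
Here $\simeq$ means equality up to $e^{-t\rho}$ times a fixed linear combination of $w,w',W,R$ evaluated at $\rho$. By \eqref{eq:energy} these terms are absolutely integrable in $\rho$, so they tend to zero along a sequence $\rho\to\infty$. The case $y=z$ shows that $\int e^{-tx}u_y^2\,\d V<\infty$. We can then pass to the limit for all $y,z\in\calY$, and we get
\begin{equation}\label{eq:key}
(y-z)^2q_t(y,z)=2t-\calB_t(u_y,u_z).
\end{equation}

In particular $\calB_t(u_y,u_y)=2t$, whatever the value of $y$. The right-hand side of \eqref{eq:key} is therefore $\frac12\calB_t(u_y-u_z,u_y-u_z)$. This is positive for $y\ne z$, since the only solution of $2f'=tf$ with $f(0)=0$ is zero. This proves \eqref{eq:square}, and $q_t(y,y)>0$ is obvious.

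The Cauchy--Schwarz inequality in \eqref{eq:key} also gives $q_t(y,z)\le4t/(y-z)^2$. So \eqref{eq:mass} yields $\int q_t(y,z)\nu(\d z)=1$. The remaining assertions follow from Lemma \ref{lem:q} and the symmetry of $q_t$.
\end{proof}

\begin{corollary}\label{cor:excursion}
Identity \eqref{eq:BWV} holds for this process $Y$, for all $0=s_0<\dots<s_{n+1}=1$ and $0=t_0<\dots<t_n$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:direct} and Parseval's identity give
\begin{multline*}
\big\langle e^{-\Delta s_0H}e^{-\Delta t_0x}e^{-\Delta s_1H}\cdots e^{-\Delta t_{n-1}x}e^{-\Delta s_nH}f_\epsilon,f_\epsilon\big\rangle\\
=\int\e\Big[e^{-\sum\limits_{k=0}^n\Delta s_kY_{t_k}}\calF f_\epsilon(Y_{t_n})\,\Big|\,Y_0=y\Big]\calF f_\epsilon(y)\,\nu(\d y).
\end{multline*}
Since $\int e^{-s_1y}\nu(\d y)<\infty$, the right-hand side converges to the integral in \eqref{eq:BWV} as $\epsilon\to0$.

Let $\Xi$ be the path functional on the left of \eqref{eq:BWV}. By the Feynman--Kac formula, the inner product equals
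\[
\iint f_\epsilon(x)f_\epsilon(x')\,\frac{e^{-(x-x')^2/4}-e^{-(x+x')^2/4}}{2\sqrt\pi}\;\e^{x\to x'}[\Xi]\,\d x\,\d x',
\]
where $\e^{x\to x'}$ refers to the scaled Brownian bridge conditioned to stay positive. This is a scaled three-dimensional Bessel bridge, and it converges weakly to $\mathbf e$ as $x,x'\to0$ (see \cite[Chapters XI and XII]{RY}). The functional $\Xi$ is bounded. It is continuous at almost every path of $\mathbf e$, because $\mathbf e$ spends no time in the countable set of jumps of $V$. Finally, the fraction above is asymptotic to $xx'/(2\sqrt\pi)$, and $\int xf_\epsilon\,\d x=1$. So the inner product tends to $\e[\Xi(\mathbf e)]/(2\sqrt\pi)$.
\end{proof}

For $V=0$ we have $\nu(\d y)=\pi^{-1}\sqrt y\,\d y$, and we recover \eqref{eq:BW}. For $V(x)=x$ the ground state transform of $X$ is the Ferrari--Spohn diffusion \cite{FS05}. In this case $\calY=\{\omega_1,\omega_2,\dots\}$, where the $-\omega_i$ are the zeros of the Airy function. The functions $u_{\omega_i}=\operatorname{Ai}(\cdot-\omega_i)/\operatorname{Ai}'(-\omega_i)$ are orthonormal, so $\nu$ is the counting measure. By \eqref{eq:square}, $Y$ is a symmetric chain with
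\[
q_t(\omega_i,\omega_j)=\frac{2t}{(\omega_i-\omega_j)^2}+o(t),\qquad i\ne j,\quad t\to0^+ .
\]
Up to sign, these rates are the known matrix elements of $x$ between Airy eigenfunctions \cite{Goodmanson}. The case $n=0$ of \eqref{eq:BWV} is then Darling's formula for the excursion area; see \cite[Section 13]{Janson}.

\subsection{Two counterexamples}\label{sec:none}

The regular endpoint cannot be omitted from Theorem \ref{thm:all}, even if $\psi$ is allowed to be unbounded. Nor can $\psi$ always be taken linear there.

\begin{proposition}\label{prop:none}
In each of the following cases, no process $Y$ satisfies Assumption \ref{ass} with $\mu=\d x$ and $A_s=e^{-sH}$.
\begin{itemize}
\item[(i)] $H=-\d^2/\d x^2$ on $\R$, and $\psi$ is any nonconstant monotone real function.
\item[(ii)] $H=-\d^2/\d x^2+1-x$ on $(0,1)$ with Dirichlet conditions, and $\psi(x)=x$.
\end{itemize}
\end{proposition}

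\begin{proof}
Suppose that the assumption holds, so that $H=\calF^{-1}\phi\calF$. Let $Q$ be one of the kernels \eqref{eq:PQ}, representing $B_t$.

(i) By symmetry we may assume that $\chi=e^{-t\psi}$ is nondecreasing, with limits $c_-<c_+\le\infty$. For $f\in L^2(\R)$ let $m_\pm$ be the integral of $|\hat f|^2$ over $\pm(0,\infty)$, where $\hat f$ is the unitary Fourier transform. By density, there is $f$ with $m_+>m_->0$ such that $\gamma=\calF f$ is bounded by a multiple of $\gamma_0$. Then
\[
\Lambda(r):=\int\chi\,|e^{-\ii rH}f|^2\,\d x=\iint e^{\ii r(\phi(y)-\phi(z))}\,\overline{\gamma(y)}\gamma(z)\,Q(y,\d z)\,\nu(\d y)
\]
is the Fourier transform of a finite complex measure. It is therefore bounded and has the same Ces\`aro limit at $+\infty$ and $-\infty$.

On the other hand, the image of $|e^{-\ii rH}f|^2\d x$ under $x\mapsto x/(2r)$ converges to $|\hat f(p)|^2\d p$ as $|r|\to\infty$ \cite[Theorem IX.31]{RS2}. So $\Lambda(r)\to c_+m_\pm+c_-m_\mp$ as $r\to\pm\infty$. These limits are infinite or different, a contradiction.

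(ii) Let $y,z$ be eigenvalues. Then $W(1)=w(1)=0$, and \eqref{eq:system} and \eqref{eq:R} give
\[
(y-z)^2\int_0^1xw\,\d x=(y-z)\int_0^1W\,\d x=2u_y'(1)u_z'(1)-2-2\int_0^1w\,\d x .
\]
The case $y=z$ shows that $|u_y'(1)|>1$. Choose three distinct eigenvalues for which $u_y'(1)$ has the same sign. For any two of them $\int w=0$ and $\int xw>0$, so $q_t(y,z)<0$ for small $t$. The product of these three numbers is negative.

But the eigenvalues are simple, so each $\calF u_y$ is a complex multiple of the indicator of an atom of $\nu$. The three multiples enter the cyclic product of the numbers $q_t(y,z)=\langle B_t\calF u_y,\calF u_z\rangle$ only through their squared moduli. Since $Q$ is nonnegative, so is this product, a contradiction.
\end{proof}

\section{Brownian motion killed at a completely monotone rate}\label{sec:CM}

Our last family has no regular endpoint, and its function $\psi(x)=x$ is unbounded below, so it needs the full strength of Section \ref{sec:general}. Let $m$ be a nonzero measure on $(0,\infty)$ such that
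\[
V(x)=\int_{(0,\infty)}e^{-rx}\,m(\d r)
\]
is finite for all $x\in\R$. Let $X$ be $\sqrt2$ times a Brownian motion on $\R$, killed at rate $V(X)$. Its semigroup is $e^{-sH}$, where $H=-\d^2/\d x^2+V$. For $m=\delta_2$ this is the reflection of the process in \cite{BKWW23} and \cite[Section 4]{KW24}.

\subsection{Eigenfunctions}

Since $V(x)\to\infty$ as $x\to-\infty$, the Dirichlet restriction of $H$ to a left half-line has discrete spectrum. Under this condition it is proved in \cite[Sections 2 and 3]{KST12} that there are nontrivial real solutions $u_y$ of $-u''+Vu=yu$, square integrable near $-\infty$, and a measure $\nu$, such that \eqref{eq:F} is unitary from $L^2(\R)$ onto $L^2(\nu)$ and turns $H$ into multiplication by $y$. As $V>0$, zero is not an eigenvalue, and $\nu$ is carried by $\calY=(0,\infty)$.

Fix $y>0$. On the half-line where $V>y$ the function $|u_y|$ is convex and square integrable, so it has no zeros. We change the sign of $u_y$ if necessary so that it is positive there. It is then increasing on that half-line, and $u_y,u_y'\to0$ at $-\infty$.

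Where $V-y\ge K^2$, the function $e^{Kx}(u_y'-Ku_y)$ increases from zero. Hence $u_y(x)=O(e^{Kx})$ as $x\to-\infty$, for every $K>0$. The same decay holds for
\[
\int_{-\infty}^x(V-y)u_y\,\d x=u_y'(x)\le u_y(x+1).
\]
Where $V<y$, the function $u_y^2+u_y'^2/(y-V)$ is nonincreasing. So $u_y$ and $u_y'$ are bounded on $\R$. Altogether,
\begin{equation}\label{eq:decay}
\int_\R e^{-tx}\big((1+V)|u_y|+|u_y'|\big)\,\d x<\infty,\qquad t>0 .
\end{equation}
We may thus define $q_t(y,z)$ by \eqref{eq:q}, and put $J_t(y):=\int_\R e^{-tx}u_y(x)\,\d x$.

\begin{lemma}\label{lem:CM}
We have $q_t(y,z)>0$ and $J_t(y)>0$ for all $t,y,z>0$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:identity} holds without its boundary term when $\zeta$ has compact support in $\R$. By \eqref{eq:decay} and a cutoff it extends to $\zeta=e^{-tx}$, and it becomes
\[
D_t(y,z)\,q_t(y,z)=2\int_\R Ve^{-tx}(t^2w+tw')\,\d x,
\]
with $D_t$ as in \eqref{eq:D}. Insert the definition of $V$, use Fubini's theorem, and integrate by parts in the term containing $w'$. This gives
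\begin{equation}\label{eq:recursion}
D_t(y,z)\,q_t(y,z)=2t\int(2t+r)\,q_{t+r}(y,z)\,m(\d r).
\end{equation}

The product $w=u_yu_z$ is bounded, and it is positive on some half-line $(-\infty,x_0]$. Hence $e^{tx_0}q_t(y,z)\to+\infty$ as $t\to\infty$. If the continuous function $t\mapsto q_t(y,z)$ were not always positive, it would have a largest zero $t_*>0$. At $t=t_*$ the left-hand side of \eqref{eq:recursion} would vanish and the right-hand side would be positive, which is impossible.

The same argument applies to $J_t$, because integrating $u_y''=(V-y)u_y$ against $e^{-tx}$ gives $(t^2+y)J_t(y)=\int J_{t+r}(y)\,m(\d r)$.
\end{proof}

\subsection{The dual process}

\begin{theorem}\label{thm:CM}
For every $\mathfrak b>0$, the kernels
\[
\calQ_{t_1,t_2}(y,\d z)=\frac{J_{\mathfrak b-t_2}(z)}{J_{\mathfrak b-t_1}(y)}\,q_{t_2-t_1}(y,z)\,\nu(\d z),\qquad0\le t_1<t_2<\mathfrak b,
\]
are the transition probabilities of a conservative Markov process $Y$ on $(0,\infty)$. Assumption \ref{ass} holds with $\phi(y)=y$, $\psi(x)=x$, $h_s=1$ and $j_t=J_{\mathfrak b-t}$. Moreover, for $\mathfrak a>0$, $0=s_0<\dots<s_{n+1}$ and $0=t_0<\dots<t_{n+1}=\mathfrak b$,
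\begin{multline}\label{eq:KPZ}
\int_\R\e\Big[e^{-\sum\limits_{k=1}^{n+1}(t_k-t_{k-1})X_{s_k}}\,\Big|\,X_0=x\Big]e^{-\mathfrak ax}\,\d x\\
=\int_0^\infty\e\Big[e^{-\sum\limits_{k=0}^n(s_{k+1}-s_k)Y_{t_k}}\,\Big|\,Y_0=y\Big]J_{\mathfrak a}(y)J_{\mathfrak b}(y)\,\nu(\d y)<\infty .
\end{multline}
\end{theorem}

\begin{proof}
For $s,c>0$ let $p_{s,c}(x)=\e[e^{-cX_s}\,|\,X_0=x]$, so that $p_{s,c}(x)\le e^{c^2s-cx}$. Starting from $x<0$, the probability of surviving until time $s$ is at most $e^{-sV(x/2)}+e^{-x^2/(16s)}$. By the Cauchy--Schwarz inequality, $p_{s,c}$ therefore decays faster than any exponential at $-\infty$. So $e^{-tx}p_{s,c}\in L^1\cap L^2$ for every $t\ge0$.

Since $u_y$ is bounded, It\^o's formula gives $\e[u_y(X_s)\,|\,X_0=x]=e^{-sy}u_y(x)$. By the symmetry of the transition density of $X$,
\begin{equation}\label{eq:Fp}
\calF p_{s,c}(y)=e^{-sy}J_c(y).
\end{equation}
Parseval's identity now gives
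\[
\int q_t(y,z)e^{-sz}J_c(z)\,\nu(\d z)=\int_\R e^{-tx}u_y(x)p_{s,c}(x)\,\d x .
\]
Let $s\to0$. Monotone convergence applies on the left by Lemma \ref{lem:CM}, and dominated convergence applies on the right by \eqref{eq:decay}. We obtain $\int q_t(y,z)J_c(z)\nu(\d z)=J_{c+t}(y)$, so each $\calQ_{t_1,t_2}$ is a probability kernel. Lemma \ref{lem:q} gives the Chapman--Kolmogorov equations and Assumption \ref{ass}.

To prove \eqref{eq:KPZ}, take $0<\delta<s_{n+1}-s_n$. Apply Corollary \ref{cor:scalar} to the times $s_1<\dots<s_n<s_{n+1}-\delta$ and $t_0<\dots<t_n$, with $a=p_{s_1,\mathfrak a}$ and $f=p_{\delta,\mathfrak b-t_n}$. By \eqref{eq:Fp} we have $\calF a(y)=e^{-s_1y}J_{\mathfrak a}(y)>0$ and $g(y)=e^{-\delta y}$. The Markov property and the symmetry of $X$ turn the resulting identity into \eqref{eq:KPZ}.
\end{proof}

For $m=\delta_2$ one can take $u_y(x)=K_{\ii\sqrt y}(e^{-x})$. Then $q_t$ and $J_t$ are given by gamma functions, $Y$ is the continuous dual Hahn process, and \eqref{eq:KPZ} is the identity of \cite[Theorem 1.2]{BKWW23}, up to a reflection, a shift of time and normalization. In that case positivity is read off from the explicit formulas. The recursion \eqref{eq:recursion} replaces those formulas for a general $m$.

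\end{document}
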